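# Sharp bounds for the Gromov–Hausdorff distance between spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams et al. proved that $2d_{\rm GH}(S^n,S^k)\ge c_{n,k}$, where $c_{n,k}$ is defined by the equivariant topology of Vietoris–Rips complexes. Equality was known for $n=1$ and for $k=n+1$. We prove equality for all large $n$ and all $n<k\le n+2\lfloor\log_2(n+1)\rfloor$, and we show that the error is $O(1/n)$ throughout a linear range $k\le(1+c)n$. We also determine the order of $\pi-2d_{\rm GH}(S^n,S^k)$ for all $k>n\ge3$, with the leading constant when $n$ and $k/n$ are large. Finally, we compute $c_{n,k}$ for $k\le 4n/3$.

## 1. Introduction

Give the unit sphere $S^n$ its geodesic metric, and let $r_n=\arccos\left(-\frac1{n+1}\right)$ be the distance between two vertices of an inscribed regular simplex. The basic lower bound on the Gromov–Hausdorff distance between spheres uses the Vietoris–Rips complex $\mathrm{VR}(S^n;r)$, whose simplices are the finite subsets of diameter at most $r$.

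**Definition 1.1** ([1]). For $k\ge n$, let $c_{n,k}$ be the infimum of those $r$ for which there is a continuous odd map $S^k\to\mathrm{VR}(S^n;r)$.

The Main Theorem and Theorem 5.2 of Adams et al. [1] give, for $k>n\ge1$,
$$2d_{\rm GH}(S^n,S^k)\ \ge\ \inf\{\operatorname{dis}(f)\mid f\colon S^k\to S^n\text{ odd}\}\ \ge\ c_{n,k}\ \ge\ r_n. \tag{1}$$
The bound $c_{n,k}$ is attained when $n=1$ [4] and when $k=n+1$ [8]. It is not attained when $n\ge3$ and $k$ is large. Lim, Mémoli, and Wang [10] showed this by proving
$$\pi-2d_{\rm GH}(S^n,S^k)\le 2\sqrt{n/k}\,\Big(\tfrac\pi2+\sqrt{\log(ek/n)}\Big). \tag{2}$$

**Motivating Question.** How far from the diagonal does (1) remain sharp, and what is the size of the distance once it fails?

Let $\rho$ be the Hurwitz–Radon function, so that $\rho(2^{4a+b})=8a+2^b$ for $0\le b\le3$. Put $h_n=\rho(2^j)$, where $j=\lfloor\log_2(n+1)\rfloor$. Then $2j\le h_n\le 2j+2$.

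**Main Theorem.** *There are absolute constants $n_0,c,C>0$ with the following properties.*

*(i) If $n\ge n_0$ and $n<k\le n+h_n$, then every inequality in (1) is an equality:*
$$2d_{\rm GH}(S^n,S^k)=c_{n,k}=r_n.$$

*(ii) If $1\le m\le cn$, then*
$$r_n\le 2d_{\rm GH}(S^n,S^{n+m})\le r_n+C\,\frac{m\log(en/m)}{n^2}.$$

*(iii) For all $k>n\ge3$,*
$$c\sqrt{\frac nk\log\frac{ek}n}\ \le\ \pi-2d_{\rm GH}(S^n,S^k)\ \le\ C\sqrt{\frac nk\log\frac{ek}n}.$$
*Moreover, as $k/n\to\infty$, uniformly in $n\ge3$,*
$$(2-o(1))\sqrt{\frac{n-2}k\log\frac kn}\ \le\ \pi-2d_{\rm GH}(S^n,S^k)\ \le\ (2+o(1))\sqrt{\frac nk\log\frac kn}.$$

The lower bounds on the distance in this theorem are (1) and (2). Our contribution is to construct correspondences that match them.

Part (i) gives, to our knowledge, the first exact values with $n\ge2$ and $k\ge n+2$. For large $n$ it confirms the equality $2d_{\rm GH}(S^n,S^{n+2})=r_n$ proposed in [1, Question 8.1]. It also shows that the value $r_n$ occurs with $k>n+2$, as asked in [1, Question 8.11].

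In the range of part (ii), the construction of [8] gives an upper bound of roughly $\frac\pi2+\frac mn$. We obtain $\frac\pi2+\Theta(\frac1n)$ throughout that range, and $\frac\pi2+\frac{1+o(1)}n$ when $m=o(n)$. In particular, (1) stays asymptotically sharp when the dimension is increased by a small fixed proportion.

For $n=1$ and $n=2$, the quantity in part (iii) has order $k^{-1}$ and $k^{-1/2}$, respectively [4]. Its order is therefore now known for all $k>n\ge1$.

We also evaluate the bound $c_{n,k}$ itself. The equality $c_{n,k}=r_n$ was previously known for $k-n\le 2\log_2n+O(1)$ [11].

**Theorem 1.2.** *If $n<k\le 4n/3$, then $c_{n,k}=r_n$.*

Our constant $n_0$ is enormous, so part (i) says nothing about small $n$. For fixed $n$, part (iii) determines the leading constant only within a factor $\sqrt{n/(n-2)}$. Section 6 records these remaining problems.

## 2. Related work

**Exact values.** Lim, Mémoli, and Smith [9] proved the lower bound $r_n$ and computed the distance for $k\le3$. Rodríguez Martín [13] treated $(n,k)=(3,4)$. Kim, Lim, and Mémoli [8] then settled all consecutive spheres.

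We borrow two features of these constructions: points near the poles are sent to vertices of a simplex, and other points are sent to normalized combinations of a vertex and an equatorial point. The extremal case in [8] is a "swapped-anchor" configuration of two points. Our main new device is to choose vertices by means of a tournament, which excludes this configuration and leaves room for the simplex to move.

**Distant dimensions.** Harrison and Jeffs [4] built correspondences from the Voronoi cells of two antipodal point sets. Part (iii) combines their framework with a random covering in the manner of Rogers [14].

**The constants $c_{n,k}$.** Lim, Mémoli, and Wang [11] characterized the equality $c_{n,k}=r_n$ in terms of the space of regular simplices. They used Hurwitz–Radon matrices to obtain odd families of simplices over $S^{h_n-1}$. Part (i) turns such families into optimal correspondences.

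## 3. Background and notation

We write $d$ for geodesic distance, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The notation $A\lesssim B$ hides an absolute constant. Throughout, $N=n+1$.

A *correspondence* $R\subseteq S^k\times S^n$ is a relation that projects onto both factors. Its *distortion* is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. The infimum of the distortions of all correspondences is $2d_{\rm GH}(S^n,S^k)$. We call a relation *symmetric* if it is invariant under $(x,y)\mapsto(-x,-y)$. The next lemma is a form of the helmet trick of [9].

**Lemma 3.1.** *Suppose that a symmetric correspondence satisfies*
$$d(y,y')\le r+d(x,x'),\qquad\text{equivalently}\qquad d(x,x')+d(y,-y')\ge\pi-r,$$
*for any two of its elements. Then $2d_{\rm GH}(S^n,S^k)\le r$.*

*Proof.* Replacing $(x',y')$ by $(-x',-y')$ gives $d(x,x')\le r+d(y,y')$. ∎

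We use the following known facts.

**(B1) Caps** [10, Lemma 2.1]. A cap of radius $\alpha\le\pi/2$ in $S^j$ has normalized measure at most $\frac12\sin^j\alpha$. Hence a coordinate of a uniform point of $S^j$ exceeds $t$ in absolute value with probability at most $e^{-jt^2/2}$.

**(B2) Nets** [15]. For $\gamma\le1$, a subset of $S^{j-1}$ with Euclidean separation $\gamma$ has at most $(3/\gamma)^j$ points. In particular, there is a $\gamma$-net of at most this size.

**(B3) Concentration** [15]. A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$. For a uniform point of $S^{j-1}$ the bound is $2e^{-c_0jt^2}$, with $c_0>0$ absolute.

**(B4) Gaussian matrices** ([15]; [3, Proposition 10.4]). Let $X$ be a standard Gaussian $N\times M$ matrix, with $M\ge2$ and $b=N-M\ge4$. Put $H=(X^TX)^{1/2}$. Outside an event of probability at most $2e^{-N/2}+2e^{-b}$,
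$$\|X\|\le3\sqrt N,\qquad \|H^{-1}\|\le 8\sqrt N/b,\qquad \|H^{-1}\|_F\le10\sqrt{N/b}.$$

**(B5) Tournaments** [2]. For every $K$ there is a finite tournament in which, for every set of at most $K$ vertices, some vertex outside the set beats all its members.

**(B6) Hurwitz–Radon matrices** [7]. If $m\le\rho(P)$, there are real $P\times P$ matrices $A_1,\dots,A_m$ such that $A(z)=\sum z_jA_j$ is orthogonal for every unit vector $z$. For $j\ne h$, the matrix $A_j^TA_h$ is then orthogonal and skew-symmetric.

## 4. Proof of the Main Theorem

### 4.1. From families of simplices to correspondences

Fix $\tau=10^{-2}$, $\beta=10^{-6}$, and $\eta=10^{-13}$. The following definition describes the vertices of a simplex that moves with a parameter $z\in S^{m-1}$.

**Definition 4.1.** Let $0\le\delta\le\eta$. A *$\delta$-family* over $S^{m-1}$ is a finite list of symmetric relations in $S^{m-1}\times S^n$, called *strands*. Each strand must project onto $S^{m-1}$, and the following must hold, where $D=|z-z'|$.

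* **(F1)** For all $z\in S^{m-1}$ and $w\in\mathbb R^N$, some strand contains a pair $(z,v)$ with $\langle v,w\rangle\ge0$.
* **(F2)** If $(z,v)$ and $(z',v')$ lie in different strands, then $\langle v,v'\rangle\ge-\delta-\eta D$.
* **(F3)** If they lie in the same strand, then $\langle v,v'\rangle\ge-\delta-\eta D-D^2/4$.

**Theorem 4.2.** *There is an absolute constant $L$ such that, if there is a $\delta$-family over $S^{m-1}$ with at least $L$ strands, then*
$$2d_{\rm GH}(S^n,S^{n+m})\le\arccos(-\delta).$$

*Proof.* **Choosing strands.** By (F2) and symmetry, vectors $v,v'$ from different strands satisfy $|\langle v,v'\rangle|\le3\eta$.

For $|w|\le1$, call a strand *heavy for $w$* if it contains a pair $(z,v)$ with $|\langle v,w\rangle|>\beta$. Suppose that $K\geq1$ strands are heavy. By symmetry, we can choose a vector $v_i$ from each with $\langle v_i,w\rangle>\beta$. Then
$$K^2\beta^2<\Big|\sum v_i\Big|^2\le K+3\eta K^2,$$
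so $K<2\beta^{-2}$.

Take a tournament from (B5) for sets of size $2\beta^{-2}$. Let $L$ be its number of vertices, and identify these vertices with the first $L$ strands. Call one of these strands *admissible for $w$* if it is not heavy for $w$ and beats each of the first $L$ strands that is heavy for $w$. Admissible strands exist, and they are the same for $w$ and $-w$. Since two vertices cannot beat each other, we have:

> $(*)$ If distinct strands $T,T'$ are admissible for $w,w'$, respectively, then $T'$ is not heavy for $w$, or $T$ is not heavy for $w'$.

**Constructing the correspondence.** Write points of $S^{n+m}$ as $x=(w,sz)$, with $w\in\mathbb R^N$, $z\in S^{m-1}$, and $s\ge0$. When $s=0$, any $z$ is allowed. Regard $S^n$ as the equator $s=0$. Let $R$ consist of all pairs of the following three kinds.

* *Core pairs* $(x,v)$, where $s\ge\frac45$, the pair $(z,v)$ lies in some strand, and $\langle v,w\rangle\ge0$.
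* *Outer pairs* $(x,y)$, where $s\le\frac45$, the pair $(z,v)$ lies in a strand admissible for $w$, and
$$y=\frac{w+(s+\tau)v}{\nu},\qquad \nu=|w+(s+\tau)v|.$$
* *Equatorial pairs* $(u,u)$, where $u\in S^n$.

For an outer pair, $\nu^2$ is within $2\beta$ of $1+2s\tau+\tau^2$. Hence
$$1+10\beta\le\nu\le1+\tau,\qquad \langle y,w\rangle\ge\frac{9/25-\beta}{1+\tau}>\frac13. \tag{3}$$
Thus $R$ is a well-defined symmetric correspondence. Every $(x,y)\in R$ has $\langle y,w\rangle\ge0$, which means that $d(x,y)\le\pi/2$ in $S^{n+m}$.

**Bounding the distortion.** Put $r=\arccos(-\delta)\ge\pi/2$. Fix $(x,y),(x',y')\in R$, using primes for the data of the second pair, and let $\omega=d(x,x')$. By Lemma 3.1, we must show that $d(y,y')\le r+\omega$. We may assume $\omega\le\pi/2$. If one pair is equatorial, say $x'=y'$, then
$$d(y,y')\le d(y,x)+\omega\le\tfrac\pi2+\omega.$$
So assume that neither pair is equatorial.

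Put $q=\langle y,y'\rangle$ and $\sigma=\sin\omega$. It suffices to prove one of the inequalities
$$\text{(a)}\quad q\ge-\sigma,\qquad\qquad\text{(b)}\quad q\ge-\delta-(1-2\delta)\sigma.$$
Indeed, (a) says that $d(y,y')\le\frac\pi2+\omega$. For (b), use $\cos\omega\ge1-\sigma$ to get
$$\cos(r+\omega)=-\delta\cos\omega-\sqrt{1-\delta^2}\,\sigma\le-\delta-(1-2\delta)\sigma,$$
and note that there is nothing to prove if $r+\omega\ge\pi$.

With $D=|z-z'|$, we have
$$(s-s')^2+ss'D^2=|sz-s'z'|^2\le|x-x'|^2\le2\sigma^2. \tag{4}$$

*Case 1: two core pairs.* By (4), $D^2\le\frac{25}8\sigma^2$. Conditions (F2) and (F3) give $q\ge-\delta-2\eta\sigma-\frac{25}{32}\sigma^2$, which implies (b).

*Case 2: $(x,v)$ is a core pair and $(x',y')$ is an outer pair.* Here
$$\nu'q=\langle v,w'\rangle+(s'+\tau)\langle v,v'\rangle.$$
Since $d(v,x')\le\frac\pi2+\omega$, we have $\langle v,w'\rangle\ge-\sigma$. By (4),
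$$sD\le|sz-s'z'|+|s-s'|\le2\sqrt2\,\sigma,$$
so $D\le4\sigma$. If the strands differ, (F2) now gives $\nu'q\ge-\delta-(1+4\eta)\sigma$.

If the strands agree, then the common strand is not heavy for $w'$, so also $\langle v,w'\rangle\ge-\beta$. By (4),
$$(s'+\tau)D^2/4\le\left(\tfrac58+4\tau\right)\sigma^2\le\tfrac23\sigma^2.$$
Therefore (F3) gives
$$\nu'q\ge-\delta-4\eta\sigma-\min(\sigma,\beta)-\tfrac23\sigma^2.$$
The sum $\min(\sigma,\beta)+\frac23\sigma^2$ is at most $(1+3\beta)\sigma$ when $\sigma\le4\beta$, and at most $\frac{11}{12}\sigma$ otherwise.

In either situation, $\nu'q\ge-\delta-(1+4\beta)\sigma$. Dividing by $\nu'\ge1+10\beta$ gives (b).

*Case 3: two outer pairs with the same strand.* Both $|\langle v,w'\rangle|$ and $|\langle v',w\rangle|$ are at most $\beta$. By (F3), $\langle v,v'\rangle\ge\langle z,z'\rangle-1-3\eta$. Hence
$$\begin{aligned}\nu\nu'q&\ge\langle w,w'\rangle+ss'\langle v,v'\rangle-2\tau-2\beta\\&\ge\cos\omega-\tfrac{16}{25}(1+3\eta)-3\tau\ \ge\ \cos\omega-1\ \ge\ -\sigma.\end{aligned}$$
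Since $\nu\nu'\ge1$, we obtain (a).

*Case 4: two outer pairs with different strands.* By $(*)$, after interchanging the pairs if necessary, $|\langle w,v'\rangle|\le\beta$. Thus $|\langle y,v'\rangle|\le\beta+3\eta\le2\beta$. By (3), $d(y,x')\le\arccos\frac13+\omega$. Consequently,
$$\nu'q\ge\langle y,w'\rangle-2\beta\ge\tfrac13\cos\omega-\tfrac{\sqrt8}3\sigma-2\beta\ge-\sigma.$$
The last step uses $\cos\omega+\sigma\ge1$ and $1-\frac{\sqrt8}3>\frac1{20}$. This gives (a). ∎

### 4.2. Exact values

*Proof of Main Theorem (i).* Let $m=k-n\le h_n$ and $\delta=1/N$. Let $P$ be the largest power of two not exceeding $N$, and put $a=N-P<N/2$.

Let $p_1,\dots,p_{N+1}\in S^n$ be the vertices of a regular simplex. Let $g$ be a product of $a$ disjoint transpositions of the indices, viewed also as an isometry of $\mathbb R^N$. Its fixed space $E$ has dimension $P$. Write $p_i=e_i+f_i$, where
$$e_i=\tfrac12(p_i+p_{g(i)})\in E,\qquad f_i=\tfrac12(p_i-p_{g(i)})\in E^\perp.$$

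Let the matrices of (B6) act on $E$. We claim that, for large $n$, some $Q\in O(E)$ satisfies
$$|\langle Qe_i,A_j^TA_hQe_l\rangle|\le\eta/m\qquad\text{for all $i,l$ and all }j\ne h. \tag{5}$$
Choose $Q$ uniformly at random and condition on $Qe_i$. The vector $A_h^TA_jQe_i$ is perpendicular to $Qe_i$ and has length at most one. The component of $Qe_l$ perpendicular to $Qe_i$ has length at most one and is rotationally invariant in that hyperplane. By (B1), the probability that (5) fails is at most
$$m^2(N+1)^2\exp\big(-(P-2)\eta^2/(2m^2)\big).$$
This tends to zero because $m=O(\log n)$, which proves the claim.

Define
$$v_i(z)=A(z)Qe_i+f_i.$$
For each $z$ these vectors form a regular simplex centered at the origin, which gives (F1). Also $v_i(-z)=-v_{g(i)}(z)$. Each orbit of $g$ therefore defines a strand, namely the union of the graphs of the corresponding functions $v_i$. There are $P+1$ strands.

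We have
$$A(z)^TA(z'-z)=-\tfrac12D^2I+\sum_{j\ne h}z_j(z'_h-z_h)A_j^TA_h.$$
The absolute values of the coefficients in the sum add up to at most $mD$. So (5) gives
$$\langle v_i(z),v_l(z')\rangle\ge\langle p_i,p_l\rangle-\tfrac12D^2\langle e_i,e_l\rangle-\eta D.$$
There are three possibilities.

* If $i,l$ lie in different orbits, then $\langle p_i,p_l\rangle=\langle e_i,e_l\rangle=-\delta$, and (F2) follows.
* If they lie in the same orbit of size two, then $\langle e_i,e_l\rangle=(1-\delta)/2$, and (F3) follows.
* If $i=l$ is fixed by $g$, then (F3) follows from $1-D^2/2\ge-D^2/4$.

For large $n$ we have $\delta\le\eta$ and $P+1\ge L$. Theorem 4.2 gives $2d_{\rm GH}(S^n,S^k)\le r_n$, and (1) completes the proof. ∎

### 4.3. A linear range of dimensions

By lowering the dimension of the simplex slightly, we can let it depend on many more parameters.

**Proposition 4.3.** *There are absolute constants $C_1,c>0$ such that the following holds whenever $2\le m\le cn$. Put $b=\lceil C_1m\log(en/m)\rceil$ and $M=N-b$. Then $M\ge N/2$, and there is a $(1/M)$-family over $S^{m-1}$ with $M+1\ge L$ strands.*

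*Proof.* We choose a small constant $\kappa$, then a large $C_1$, then a small $c$. Implied constants are independent of these choices. Taking $c$ small ensures that $b\le N/2$ and that $n\ge2/c$ is as large as needed.

Put $\Lambda=N/b$, and let $\mathcal N$ be a $\kappa\Lambda^{-5}$-net of $S^{m-1}$ as in (B2). We will make two successive random choices and exclude $O(|\mathcal N|^3N^2)$ events. Each event will have probability $\lesssim e^{-c'\kappa^2b}$, with $c'>0$ absolute. Since $b\ge m$ and $\log N\lesssim m\log(en/m)$,
$$\log(|\mathcal N|^3N^2)\lesssim\log(3/\kappa)\,m\log(en/m)\le\log(3/\kappa)\,b/C_1.$$
Thus all these events can be avoided when $C_1$ is large.

**Step 1: an odd family of isometric embeddings.** Let $G_1,\dots,G_m$ be independent standard Gaussian $N\times M$ matrices. Put
$$X(z)=\sum z_jG_j,\qquad H(z)=(X(z)^TX(z))^{1/2}.$$
Require the bounds (B4) at every point of $\mathcal N$. By linearity, $\|X(z)\|\le6\sqrt N|z|$ for all $z\in\mathbb R^m$. For small $\kappa$, each singular value of $X(z)$ at a unit vector $z$ is then at least half the corresponding singular value at a nearest net point. Hence, on all of $S^{m-1}$,
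$$\|H^{-1}\|\le16\Lambda/\sqrt N,\qquad\|H^{-1}\|_F\le20\sqrt\Lambda. \tag{6}$$

The matrix $U(z)=X(z)H(z)^{-1}$ is odd in $z$ and satisfies $U^TU=I$. We claim that for unit vectors $z,u,u'\in\mathbb R^m$,
$$\|\partial_uU(z)\|\lesssim\Lambda,\qquad\|\partial_uU(z)\|_F\lesssim\sqrt{N\Lambda},\qquad\|\partial_{u'}\partial_uU(z)\|\lesssim\Lambda^5. \tag{7}$$
Put $Y=X(u)$ and $\Omega=U^T\partial_uU$, which is skew-symmetric. Differentiating $X=UH$ gives
$$\partial_uU=U\Omega+(I-UU^T)YH^{-1},\qquad H\Omega+\Omega H=U^TY-Y^TU=:B.$$
Since $\Omega=\int_0^\infty e^{-tH}Be^{-tH}\,dt$, we have $\|\Omega\|\le\|B\|\|H^{-1}\|$. Comparing entries in an eigenbasis of $H$ gives $\|\Omega\|_F\le\|BH^{-1}\|_F$. As $\|Y\|,\|B\|\lesssim\sqrt N$, the first two estimates follow from (6).

For the third estimate, rescale $X$ by $1/\sqrt N$, which leaves $U$ unchanged. The rescaled $X$ and its derivatives have bounded norm, and its singular values are $\gtrsim\Lambda^{-1}$. Differentiating
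$$U=\frac2\pi X\int_0^\infty(X^TX+t^2I)^{-1}\,dt$$
twice now gives the bound $O(\Lambda^5)$.

**Step 2: a trace estimate.** Put $s_0=\sqrt N/(16\Lambda)$. Let $\Pi(X)$ be the nearest point to $X/s_0$, in Frobenius norm, in the unit ball of the operator norm. This operation truncates the singular values of $X/s_0$ at one. The map $\Pi$ is odd and $(1/s_0)$-Lipschitz, and $\Pi(X(z))=U(z)$ whenever (6) holds. Define
$$\varphi(z,z')=\tfrac1M\operatorname{tr}\big(\Pi(X(z))^T\Pi(X(z'))\big).$$
As a function of $(G_1,\dots,G_m)$, this has Lipschitz constant at most $2/(s_0\sqrt M)\lesssim1/b$. By (B3), we may also require $\varphi\ge\mathbb E\varphi-\kappa$ on $\mathcal N\times\mathcal N$.

The matrices $X(z)$ and $X(z')$ are standard Gaussian with correlation $\langle z,z'\rangle$. Expanding the odd map $\Pi$ in Hermite polynomials gives
$$\mathbb E\varphi(z,z')=\sum_{j\text{ odd}}a_j\langle z,z'\rangle^j,\qquad a_j\ge0,\quad\sum a_j\le1.$$
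To bound $a_1$, note that $\operatorname{tr}(\Pi(X)^TX)$ is always nonnegative. With probability at least $\frac12$ we have $\|X\|\le3\sqrt N$ and $\|X\|_F^2\ge NM/2$. On that event the trace is at least $\|X\|_F^2/(3\sqrt N)\ge M\sqrt N/6$. By Cauchy–Schwarz,
$$M\sqrt N/12\le\mathbb E\operatorname{tr}(\Pi(X)^TX)\le\sqrt{Ma_1}\sqrt{NM},$$
so $a_1\ge1/144$. With $\psi(t)=\min(t,t/144)$, we conclude that
$$\varphi(z,z')\ge\psi(\langle z,z'\rangle)-\kappa\qquad(z,z'\in\mathcal N). \tag{8}$$

**Step 3: the simplex.** Fix matrices $G_j$ with the properties above. Let $p_1,\dots,p_{M+1}\in S^{M-1}$ be a uniformly rotated regular simplex, and put $\delta=1/M$. The strands are the graphs of the odd functions
$$v_i(z)=U(z)p_i.$$
These vectors sum to zero, so (F1) holds.

To verify (F2), fix $z,z',u\in\mathcal N$ and $i\ne l$. Put $W=U(z)^T\partial_uU(z')$ and $t=\kappa/\sqrt\Lambda$. Then $Mt^2\ge\kappa^2b/2$, and $\delta\le t$ because $n$ is large. By (B3) and (7), we may require
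$$|W^Tp_i|\le\|W\|_F/\sqrt M+t\|W\|\lesssim\sqrt\Lambda.$$
Given $p_i$, the vector $p_l$ is $-\delta p_i$ plus a uniformly directed perpendicular vector of length at most one. By (B1), we may therefore require
$$|\langle p_i,Wp_l\rangle|\le(\delta+t)|W^Tp_i|\lesssim\kappa.$$
By (7) and the mesh of $\mathcal N$, this bound extends to all unit vectors $z,z',u$, with a larger implied constant. Integrating along a shortest arc from $z$ to $z'$ gives
$$|\langle v_i(z),v_l(z')\rangle+\delta|\lesssim\kappa D.$$
For small $\kappa$, this proves (F2).

To verify (F3), observe that $p\mapsto\langle U(z)p,U(z')p\rangle$ is $2$-Lipschitz on $S^{M-1}$ and has mean $\varphi(z,z')$. Require its value at each $p_i$ to be within $\kappa$ of this mean, for all $z,z'\in\mathcal N$. By (7) and (8),
$$\langle v_i(z),v_i(z')\rangle\ge\psi(1-D^2/2)-O(\kappa)\qquad\text{for all }z,z'\in S^{m-1}.$$
If $D\le1$, the right side is at least $\frac1{288}-O(\kappa)>0$. If $D\ge1$, it is at least $-D^2/4-O(\kappa)\ge-D^2/4-\eta D$. This proves (F3). ∎

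*Proof of Main Theorem (ii).* The lower bound is (1), and the case $m=1$ is [8, Theorem A]. For $m\ge2$, Proposition 4.3 and Theorem 4.2 give
$$2d_{\rm GH}(S^n,S^{n+m})\le\arccos(-1/M)\le r_n+2\left(\frac1M-\frac1N\right)\le r_n+\frac{4b}{N^2}.\qquad∎$$

### 4.4. All pairs of dimensions

*Proof of Main Theorem (iii).* Both upper bounds on $\pi-2d_{\rm GH}$ follow from (2). Put $\lambda=k/n$, fix $0<\theta<1$, and set
$$a=(1-\theta)\sqrt{\frac{(n-2)\log\lambda}{k}}.$$
We first prove that $\pi-2d_{\rm GH}(S^n,S^k)\ge2a$ once $\lambda$ exceeds a constant depending only on $\theta$. All limits below are taken as $\lambda\to\infty$, uniformly in $n\ge3$. Note that $a\to0$, while both $1/\lambda$ and $k^{-1/2}$ are $o(a)$.

**Two point sets.** Choose a maximal collection of lines in $\mathbb R^N$ with pairwise angles at least $2a$. Let $p_{\pm1},\dots,p_{\pm J}$ be their unit vectors, with $p_{-i}=-p_i$. The caps of radius $2a$ about these points cover $S^n$. By (B1) and (B2),
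$$\left(\frac{\lambda}{4\log\lambda}\right)^{n/2}\le(2a)^{-n}\le J\le(3/a)^{n+1}.$$

Choose $q_1,\dots,q_J\in S^k$ independently and uniformly, and put $q_{-i}=-q_i$. We claim that, with probability tending to one, these $2J$ points are $2a$-separated and the caps of radius $\frac\pi2-a$ about them cover $S^k$.

By (B1), separation fails with probability at most $J^2(2a)^k$. Once $a\le\frac1{12}$, this is at most $(2a)^{k-4n-4}$, which tends to zero.

For covering, put $h=a+1/\lambda$. For fixed $x\in S^k$, the density of $\langle x,q_1\rangle$ is proportional to $(1-t^2)^{(k-2)/2}$. The integral of this function is at most $\sqrt{2\pi/(k-2)}$. Integrating over $h\le|t|\le h+k^{-1/2}$ gives
$$\mu:=\Pr(|\langle x,q_1\rangle|\ge h)\ge\tfrac12\big(1-(h+k^{-1/2})^2\big)^{k/2}\ge\tfrac12\lambda^{-(1-\theta)(n-2)/2}$$
for large $\lambda$. Put $\Gamma=\lambda^{\theta/3}/(4\log\lambda)$. Since $n-2\ge n/3$, we obtain, once $\Gamma\ge4$,
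$$J\mu\ge\tfrac12\lambda\,\Gamma^{n/2}\ge\tfrac12k\sqrt\Gamma.$$
Take a $(1/\lambda)$-net of $S^k$ as in (B2). The probability that some net point $x$ has $\max_i\langle x,q_i\rangle<h$ is at most $(3\lambda)^{k+1}e^{-J\mu}\to0$. Outside that event, every $x\in S^k$ has $\max_i\langle x,q_i\rangle\ge a\ge\sin a$. This proves the claim.

**The correspondence.** Let $V_i\subseteq S^k$ and $W_i\subseteq S^n$ be the closed Voronoi cells of $q_i$ and $p_i$. Following [4], form the symmetric correspondence
$$R=\bigcup_i\big(V_i\times\{p_i\}\big)\cup\big(\{q_i\}\times W_i\big).$$
We check that $d(x,x')+d(y,-y')\ge2a$ for two elements with indices $i,l$.

* Suppose $y=p_i$ and $y'=p_l$. If $l\ne-i$, the second term is at least $2a$. If $l=-i$, the first term is at least $2a$, since $x,x'$ lie in opposite caps of radius $\frac\pi2-a$.
* Suppose $x=q_i$ and $x'=q_l$. If $l\ne i$, the first term is at least $2a$. If $l=i$, the second is at least $\pi-4a\ge2a$.
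* Suppose $y=p_i$ and $x'=q_l$. If $l=i$, the second term is at least $\pi-2a$. If $l=-i$, the first is at least $\pi/2$. Otherwise both terms are at least $a$, by separation and the definition of Voronoi cells.

Lemma 3.1 gives $\pi-2d_{\rm GH}(S^n,S^k)\ge2a$. Since $\theta$ was arbitrary, the asymptotic statement follows. Taking $\theta=\frac12$ proves the uniform estimate for all $\lambda$ above an absolute constant.

**Bounded ratios.** For the remaining $\lambda$, it suffices to show that $\pi-2d_{\rm GH}(S^n,S^k)\ge\pi/(4\lambda)$. We use two known results. First, $2d_{\rm GH}(S^1,S^{j-1})\le\pi-\pi/j$ for $j\ge2$ [4]. Second, correspondences between spheres can be joined to give a correspondence between the spherical joins, whose distortion is the maximum of their distortions [8, Theorem B].

Split $\mathbb R^N$ into $\lfloor N/2\rfloor$ planes and at most one line. Split $\mathbb R^{k+1}$ correspondingly into $\lfloor N/2\rfloor$ blocks of nearly equal dimensions and the same number of lines. Each block has dimension between $2$ and $4\lambda$. Joining the circle correspondences, together with the identity of $S^0$ if needed, gives the required bound. ∎

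## 5. New values of $c_{n,k}$

Let $F$ be the space of unordered vertex sets of regular simplices inscribed in $S^n$, with the involution $T\mapsto-T$. For $k>n$, Theorem A of [11] states that $c_{n,k}=r_n$ if and only if there is a continuous odd map from $S^k$ to the join $S^n*F$. The idea of our proof is that this join is unchanged, up to homotopy, when $F$ is replaced by a homologically equivalent space.

We use two classical facts.

* **The plus construction** [6]. For a perfect normal subgroup $A$ of a discrete group $G$, Quillen's map $BG\to BG^+$ has acyclic homotopy fiber. The space $BG^+$ has fundamental group $G/A$ and universal cover $BA^+$. Every map from $BG$ to a connected CW complex with abelian fundamental group extends over $BG^+$, uniquely up to homotopy.
* **Homological stability** [5, 12]. The inclusion of alternating groups $A_j\to A_{j+1}$ induces isomorphisms on integral homology in degrees at most $(j-5)/3$.

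*Proof of Theorem 1.2.* Put $m=k-n\le n/3$, so that $n\ge3$. Let $G=\Sigma_{N+1}\subset O(N)$ be the symmetry group of a regular simplex. Then $F=O(N)/G$. Take all plus constructions with respect to the alternating subgroups, and extend $BG\to BO(N)$ over $BG^+$. Let $\gamma$ be the tautological line bundle, and let $f\colon\mathbb{RP}^\infty\to BO(N)$ classify $\gamma^{\oplus N}$.

We first lift $f|_{\mathbb{RP}^{m-1}}$ to $BG^+$. Let $G'=\Sigma_{2N+1}$ act on $\mathbb R^{2N}$ as the symmetry group of a regular simplex. This representation restricts on $G$ to the given one plus $N$ trivial summands. A product of $N$ disjoint transpositions defines a map $\mathbb{RP}^\infty\to BG'$ whose associated bundle is $\gamma^{\oplus N}\oplus\mathbb R^N$.

The map $BG^+\to(BG')^+$ is an isomorphism on fundamental groups. By stability, the map of universal covers is a homology isomorphism through degree $m-1\le(N+1-5)/3$. So $BG^+\to(BG')^+$ is $(m-1)$-connected, and the map $\mathbb{RP}^{m-1}\to(BG')^+$ lifts to $BG^+$ up to homotopy.

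By uniqueness of extensions, the rank-$N$ bundle classified by this lift is stably isomorphic to $\gamma^{\oplus N}$. Its rank exceeds the dimension of the base, so the two bundles are isomorphic [7]. We have thus lifted $f|_{\mathbb{RP}^{m-1}}$.

Now let $E$ and $E'$ be the homotopy pullbacks of $BG$ and $BG^+$ along $f$. Let $Y$ and $Y'$ be their double covers induced by $S^\infty\to\mathbb{RP}^\infty$. Since $BG\to BO(N)$ is the universal bundle with fiber $F$, we may take $Y=S^\infty\times F$ with the diagonal involution. The lift gives an odd map $S^{m-1}\to Y'$, and hence an odd map
$$S^k=S^n*S^{m-1}\longrightarrow S^n*Y'. \tag{9}$$

The odd map $Y\to Y'$ is a homotopy pullback of $BG\to BG^+$. It therefore has acyclic homotopy fiber and is a homology isomorphism. Thus $S^n*Y\to S^n*Y'$ is a homology isomorphism of simply connected spaces, and so a weak equivalence. Because $S^k$ is a free $\mathbb Z/2$-CW complex, (9) lifts up to equivariant homotopy to $S^n*Y$. Projecting $Y$ to $F$ gives an odd map $S^k\to S^n*F$. ∎

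## 6. Conclusion and Questions

In large dimensions, the bound (1) is exact on logarithmically many diagonals and asymptotically sharp on linearly many. The bound (2) has the correct order for every $k>n\ge3$. We leave the following problems open.

**Question 6.1.** Is $2d_{\rm GH}(S^n,S^{n+2})=r_n$ for every $n$? The tournament in Theorem 4.2 requires very many strands, so small dimensions call for another construction.

**Question 6.2.** Is $2d_{\rm GH}(S^n,S^k)=r_n$ throughout a range $n<k\le(1+c)n$? By Theorem 1.2, the constants $c_{n,k}$ give no obstruction. However, our proof of that theorem provides no metric control.

**Question 6.3.** For fixed $n\ge3$, does $\big(\pi-2d_{\rm GH}(S^n,S^k)\big)\sqrt{k/\log k}$ converge as $k\to\infty$? Its limit points lie in $[2\sqrt{n-2},\,2\sqrt n]$.

## References

1. H. Adams, J. Bush, N. Clause, F. Frick, M. Gómez, M. Harrison, R. A. Jeffs, E. Lagoda, S. Lim, F. Mémoli, M. Moy, N. Sadovek, M. Superdock, D. Vargas-Rosario, Q. Wang, and L. Zhou. *Gromov–Hausdorff distances, Borsuk–Ulam theorems, and Vietoris–Rips complexes.* arXiv:2301.00246.
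2. P. Erdős. *On a problem in graph theory.* Math. Gaz. 47 (1963).
3. N. Halko, P.-G. Martinsson, and J. A. Tropp. *Finding structure with randomness.* SIAM Rev. 53 (2011).
4. M. Harrison and R. A. Jeffs. *Quantitative upper bounds on the Gromov–Hausdorff distance between spheres.* arXiv:2309.11237.
5. J.-C. Hausmann. *Manifolds with a given homology and fundamental group.* Comment. Math. Helv. 53 (1978).
6. J.-C. Hausmann and D. Husemoller. *Acyclic maps.* Enseign. Math. 25 (1979).
7. D. Husemoller. *Fibre Bundles*, 3rd ed. Springer, 1994.
8. D. Kim, S. Lim, and F. Mémoli. *The Gromov–Hausdorff distance between consecutive spheres.* arXiv:2608.13264.
9. S. Lim, F. Mémoli, and Z. Smith. *The Gromov–Hausdorff distance between spheres.* Geom. Topol. 27 (2023).
10. S. Lim, F. Mémoli, and Q. Wang. *Gromov–Hausdorff distances between spheres: asymptotics and Vietoris–Rips coindex bounds.* arXiv:2609.07778.
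11. S. Lim, F. Mémoli, and Q. Wang. *The first plateau for the Vietoris–Rips coindex of spheres.* arXiv:2612.10355.
12. M. Palmer. *Homological stability for oriented configuration spaces.* Trans. Amer. Math. Soc. 365 (2013).
13. S. Rodríguez Martín. *Some novel constructions of Gromov–Hausdorff-optimal correspondences between spheres.* arXiv:2409.02248.
14. C. A. Rogers. *Covering a sphere with spheres.* Mathematika 10 (1963).
15. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
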